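\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Problem}

\title{Elementary Bounds for Pencils of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roche-Newton and Warren \cite{RW} used the Szemer\'edi--Trotter Theorem to show that four pencils of $n$ lines in the real plane, with non-collinear centres, determine $O(n^{11/6})$ four-rich points. We give a one-page proof which needs no incidence theorem, only the pigeonhole principle and one application of the Cauchy--Schwarz inequality. It yields the stronger bound $O(n^{9/5})$.

We also give a short proof of their lower bound $\Omega(n^{3/2}\log^c n)$, in which Mertens' formula replaces Ford's theorem on the multiplication table.
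\end{abstract}

\section{Introduction}

A set of $n$ lines through a point $c\in P^2(\R)$ is called an $n$-pencil, and $c$ is its centre. A point is $m$-rich for a family of $m$ pencils if it lies on a line of every one of them. Centres are always understood to be distinct.\footnote{This is implicit in \cite{RW}, and it is necessary: otherwise one could take three pencils with $\Omega(n^2)$ $3$-rich points and list one of them twice.} Three $n$-pencils can have $\Omega(n^2)$ $3$-rich points, and four $n$-pencils with collinear centres can have $\Omega(n^2)$ $4$-rich points. Rudnev asked about the next case.

\begin{pro}
How many $4$-rich points can four $n$-pencils have, if no line contains all four centres?
\end{pro}

Work of Chang and Solymosi \cite{CS} gives the upper bound $O(n^{2-1/24})$, and Alon, Ruzsa and Solymosi \cite{ARS} found examples with $\Omega(n^{3/2})$ such points. The main theorem of Roche-Newton and Warren \cite{RW} is the upper bound $O(n^{11/6})$. This is the bound quoted in the recent paper of Kokkinos and Warren \cite{KW}, and we know of no earlier improvement or simplification of it.

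Our purpose is to give a simpler proof of that theorem, in the following stronger form.

\begin{thm}\label{upper}
If the centres of four $n$-pencils are not collinear, then their set $P$ of $4$-rich points satisfies
\[
|P|\le 4n^{9/5}+6n .
\]
In particular, $|P|=O(n^{11/6})$.
\end{thm}

The proof counts pairs of nearby $4$-rich points on the lines of one pencil. Each pair is encoded by a vector of $\R^3$, in such a way that each of the other three pencils determines two of its three coordinates.

Roche-Newton and Warren also proved the lower bound $\Omega(n^{3/2}\log^c n)$, with $c=43/1000$. Independently of Theorem \ref{upper}, we give a more elementary proof of this too.

\begin{thm}\label{lower}
For every large $n$, some four $n$-pencils with non-collinear centres have $\Omega(n^{3/2}(\log n)^{1/11})$ $4$-rich points.
\end{thm}

\subsection{Notation}
We write $X\ll Y$, $Y\gg X$, $X=O(Y)$ or $Y=\Omega(X)$ when $X\le CY$ for an absolute constant $C$. The point of $P^2(\R)$ represented by a non-zero vector $u\in\R^3$ is $[u]$, and $pq$ is the line through distinct points $p$ and $q$. The standard basis of $\R^3$ is $e_1,e_2,e_3$, and $\pi_i:\R^3\to\R^2$ deletes the $i$th coordinate.

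\section{Relation to sum-product estimates}

Let $A,B\subset\R$ be finite, and let $G$ be a bipartite graph with edge set $E(G)\subseteq A\times B$. For real $x$ and $y\notin B$, put
\[
(A-x)/_G(B-y)=\left\{\frac{a-x}{b-y}:(a,b)\in E(G)\right\}.
\]
The size of this set is the number of lines through $(x,y)$ needed to cover $E(G)$. The proof in \cite{RW} shows that two such sets cannot both be small, by applying the Szemer\'edi--Trotter Theorem to an auxiliary family of lines. This is the method of Elekes \cite{E}, as adapted by Garaev and Shen \cite{GS}. We work with the pencils directly, and obtain the sum-product estimate as a by-product.

\begin{thm}\label{SP}
Suppose that $|A|=|B|=n$, and that $(x_1,y_1)\neq(x_2,y_2)$ are points of $\R^2$ with $y_1,y_2\notin B$. Then the sets $R_j=(A-x_j)/_G(B-y_j)$ satisfy
\[
|R_1|+|R_2|\gg \left(|E(G)|/n\right)^{5/4}.
\]
\end{thm}

Since $|E(G)|\le n^2$, this implies the bound $|E(G)|^{3/2}/n^{7/4}$ of \cite[Lemma 1]{RW}.

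The closest precedent for our method is Solymosi's proof \cite{S} of the inequality $|A+A|+|AA|\gg|A|^{5/4}$, which counts pairs of neighbouring elements in place of incidences. Pairs that are close in several orderings at once are also used by Solymosi and Zahl \cite{SZ}, and by Fang, He and Zhu \cite{FHZ}, in both cases together with an incidence theorem. Our pigeonhole step is a version of this known idea. What we add is the encoding in Lemma \ref{pairs}.

That encoding allows us to apply the following inequality of Loomis and Whitney \cite{LW}, which has been used for sum sets by Gyarmati, Matolcsi and Ruzsa \cite{GMR}, among others. We include the standard proof.

\begin{thm}[Loomis--Whitney]\label{LW}
Every finite set $U\subset\R^3$ satisfies $|U|^2\le|\pi_1(U)||\pi_2(U)||\pi_3(U)|$.
\end{thm}

\begin{proof}
Let $m_z$, $a_z$ and $b_z$ count the points with last coordinate $z$ in $U$, $\pi_1(U)$ and $\pi_2(U)$ respectively. Then $m_z\le a_zb_z$ and $m_z\le|\pi_3(U)|$. By Cauchy--Schwarz,
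\[
|U|=\sum_z m_z\le|\pi_3(U)|^{1/2}\sum_z (a_zb_z)^{1/2}\le\big(|\pi_3(U)||\pi_1(U)||\pi_2(U)|\big)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{upper}}

Let the pencils be $\cL_1,\dots,\cL_4$, with centres $c_1,\dots,c_4$, labelled so that $c_1,c_2,c_3$ are not collinear. In this section $i$ ranges over $1,2,3$. Choose coordinates with $c_i=[e_i]$, and fix a vector $w$ with $c_4=[w]$.

Any line misses one of the centres, and so contains at most $n$ points of $P$. Removing the points on the lines $c_ic_4$ therefore leaves a set $P'\subseteq P$ with
\[
|P|\le|P'|+3n.
\]
No centre belongs to $P'$, and a line joining $c_4$ to a point of $P'$ misses $c_1$, $c_2$ and $c_3$.

\begin{lem}\label{pairs}
Let $Q$ be a set of ordered pairs $(p,q)$ of distinct points of $P'$ with $c_4\in pq$, and let $Q_i=\{(c_ip,\,c_iq):(p,q)\in Q\}$. Then
\[
|Q|^2\le|Q_1||Q_2||Q_3|.
\]
\end{lem}

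\begin{proof}
For $(p,q)\in Q$, the points $p,q,c_4$ are distinct and collinear, so there is a unique way to write
\[
w=u+v,\qquad [u]=p,\quad [v]=q.
\]
Let $U$ be the set of vectors $u$ obtained in this way. Since $(p,q)=([u],[w-u])$, we have $|U|=|Q|$.

The lines $c_ip$ and $c_iq$ are distinct, because $pq$ misses $c_i$. They correspond to two planes in $\R^3$ containing the kernel $\R e_i$ of $\pi_i$, and $\pi_i$ maps these planes to distinct lines $X,Y$ through the origin of $\R^2$. Now
\[
\pi_i(w)=\pi_i(u)+\pi_i(v),\qquad \pi_i(u)\in X,\quad\pi_i(v)\in Y.
\]
As $\R^2=X\oplus Y$ and $w$ is fixed, the pair $(c_ip,c_iq)$ determines $\pi_i(u)$. Hence $|\pi_i(U)|\le|Q_i|$, and Theorem \ref{LW} gives the result.
\end{proof}

It remains to find a large $Q$ for which the sets $Q_i$ are small. Let $t$ be a positive integer. Through each $c_i$ draw $t$ lines not in $\cL_i$, called \emph{cuts}, which split $\cL_i$, in its cyclic order, into blocks of at most $\lceil n/t\rceil$ lines. No point of $P'$ lies on a cut.

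A line of $\cL_4$ which meets $P'$ is not a cut, so the cuts divide it into at most $3t$ arcs (a projective line is a circle). Thus $P'$ is partitioned among at most $3tn$ arcs. Let $Q$ be the set of ordered pairs of distinct points of $P'$ on a common arc. An arc with $k$ points contributes $k(k-1)\ge k-1$ pairs, so
\begin{equation}\label{many}
|Q|\ge|P'|-3tn.
\end{equation}
If $(p,q)\in Q$, then the arc joining $p$ to $q$ meets no cut, so $c_ip$ and $c_iq$ are distinct lines in the same block of $\cL_i$. Therefore
\begin{equation}\label{few}
|Q_i|\le n\left(\lceil n/t\rceil-1\right)\le n^2/t.
\end{equation}
Lemma \ref{pairs} now gives
\[
|P|\le 3n+3tn+(n^2/t)^{3/2}.
\]
With $t=\lceil n^{4/5}\rceil$, the right-hand side is at most $4n^{9/5}+6n$, which proves Theorem \ref{upper}. \qed

\medskip
The cuts use the ordering of $\R$, so this proof does not give the variants over $\mathbb C$ and $\mathbb F_p$ remarked on in \cite{RW}. It does apply to pencils of unequal sizes, and this gives the sum-product estimate.

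\begin{proof}[Proof of Theorem \ref{SP}]
We may assume that $N=|E(G)|\ge10n$, since the claim is trivial otherwise. For $j=1,2$, let $\cL_j$ consist of the $|R_j|$ lines joining $(x_j,y_j)$ to the points of $E(G)$. Let $\cL_3$ and $\cL_4$ be the two axis-parallel $n$-pencils covering $A\times B$, in an order for which $c_3\notin c_1c_2$. Take $P'$ to be the set of points of $E(G)$ off the lines $c_ic_4$. Two of these lines are axis-parallel and the third is at infinity, so $|P'|\ge N-2n$.

Cut each $\cL_i$ into $t$ possibly empty blocks of at most $\lceil|\cL_i|/t\rceil$ lines. Then \eqref{many} is unchanged, and \eqref{few} becomes $|Q_i|\le|\cL_i|^2/t$. By Lemma \ref{pairs},
\[
N\le 5tn+n|R_1||R_2|\,t^{-3/2}.
\]
Taking $t=\lfloor N/(10n)\rfloor$ gives $|R_1||R_2|\gg(N/n)^{5/2}$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{lower}}

We use the same four centres as \cite{ARS}. As in \cite{RW}, the logarithmic gain comes from coincidences in a multiplication table. We produce these with a box of prime powers, a device going back to Erd\H{o}s and Szemer\'edi \cite{ES}. The only fact needed about primes is the following \cite{M}.

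\begin{thm}[Mertens]
As $x\to\infty$, the product of $1-1/p$ over the primes $p\le x$ is asymptotic to $e^{-\gamma}/\log x$, where $\gamma$ is Euler's constant.
\end{thm}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $H=\lfloor\sqrt n/3\rfloor$ and $z=(\log n)^{1/11}$. Let $p_1,\dots,p_r$ be the primes in $(z,z^{10}]$, and let $M$ be their product. Both $M$ and $r^r$ are at most $\exp(10z^{10}\log z)=n^{o(1)}$. By Mertens' formula, the proportion of residues modulo $M$ that are coprime to $M$ tends to $1/10$. Since $M=o(H)$, any $H$ consecutive integers include $(1/10+o(1))H$ that are coprime to $M$.

Let $T$ be the set of coprime pairs $(a,b)\in\{1,\dots,H\}^2$ for which each of $a$, $b$ and $a+b$ is divisible by at least one $p_j$. At most $\sum_{k\ge2}(H/k)^2<0.65H^2$ pairs are not coprime, so
\[
|T|\ge(1-0.65-0.3-o(1))H^2\gg H^2.
\]

Next, let $D_s=\{p_1^{k_1}\cdots p_r^{k_r}:0\le k_j<s\}$, a set of $s^r$ integers, and take $s=\lfloor(zH)^{1/r}\rfloor$. For large $n$ we have $s\ge r$, whence $(1+1/s)^r\le3$ and
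\[
|D_s|\le zH\le|D_{s+1}|\le3|D_s|.
\]
Define
\[
S=\{(da,db):d\in D_s,\ (a,b)\in T\}.
\]
The factor $d$ is the greatest common divisor of the two coordinates, so
\[
|S|=|D_s||T|\gg zH^3\gg n^{3/2}(\log n)^{1/11}.
\]

If $m$ is one of $a$, $b$ and $a+b$, then some $p_j$ divides $m$. Thus $dm=(dp_j)(m/p_j)$ is an element of $D_{s+1}$ times a positive integer at most $2H/z$. Each of the functions $x$, $y$ and $x+y$ therefore takes at most $3zH\cdot2H/z=6H^2\le n$ values on $S$. The function $y/x$ takes $|T|\le n$ values.

It follows that $S$ is covered by $n$ vertical lines, by $n$ horizontal lines, by $n$ lines of slope $-1$, and by $n$ lines through the origin. Exactly three of the four centres lie on the line at infinity, so they are not collinear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} N. Alon, I. Ruzsa and J. Solymosi, `Sums, products, and ratios along the edges of a graph', \textit{Publ. Mat.} 64 (2020), no. 1, 143--155.

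\bibitem{CS} M.-C. Chang and J. Solymosi, `Sum-product theorems and incidence geometry', \textit{J. Eur. Math. Soc.} 9 (2007), no. 3, 545--560.

\bibitem{E} G. Elekes, `On the number of sums and products', \textit{Acta Arith.} 81 (1997), 365--367.

\bibitem{ES} P. Erd\H{o}s and E. Szemer\'edi, `On sums and products of integers', in \textit{Studies in Pure Mathematics}, Birkh\"auser, Basel (1983), 213--218.

\bibitem{FHZ} S. Fang, D. He and X. Zhu, `Products of translates: bounds and constructions', eprint arXiv:2611.30174 (2026).

\bibitem{GS} M. Garaev and C.-Y. Shen, `On the size of the set $A(A+1)$', \textit{Math. Z.} 265 (2010), no. 1, 125--132.

\bibitem{GMR} K. Gyarmati, M. Matolcsi and I. Ruzsa, `A superadditivity and submultiplicativity property for cardinalities of sumsets', \textit{Combinatorica} 30 (2010), 163--174.

\bibitem{KW} M. Kokkinos and A. Warren, `On four-rich points defined by pencils', eprint arXiv:2508.19061 (2025).

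\bibitem{LW} L. H. Loomis and H. Whitney, `An inequality related to the isoperimetric inequality', \textit{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{M} F. Mertens, `Ein Beitrag zur analytischen Zahlentheorie', \textit{J. Reine Angew. Math.} 78 (1874), 46--62.

\bibitem{RW} O. Roche-Newton and A. Warren, `Improved bounds for pencils of lines', \textit{Proc. Amer. Math. Soc.} 149 (2021), 805--815. Numbering follows arXiv:1805.09188.

\bibitem{S} J. Solymosi, `On sum-sets and product-sets of complex numbers', \textit{J. Th\'eor. Nombres Bordeaux} 17 (2005), 921--924.

\bibitem{SZ} J. Solymosi and J. Zahl, `Improved Elekes--Szab\'o type estimates using proximity', eprint arXiv:2211.13294 (2022).

\end{thebibliography}
\end{document}
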